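\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\x}{\bar{x}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\rats}{\overset{2}{\rightharpoonup}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Effective interface laws of Starling and Spiegler--Kedem type for osmotic Stokes flow through a thin porous membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the nonlinear laws of osmotic membrane transport from a pore-scale model. Two bulk domains filled with a solution are separated by a periodic porous membrane of thickness $\delta$ and pore size $\eps\ll\delta\ll1$. The stationary Stokes equations, with the same viscosity in the pores and in the bulk, are coupled in both directions to a convection-diffusion equation for a solute which interacts with the membrane through a potential.

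For a pore structure with cubic symmetry and data of any size, every sequence of weak solutions converges, up to a subsequence, to a solution of an interface problem. The volume flux obeys Starling's law, the solute flux obeys the Spiegler--Kedem law, and the tangential velocity vanishes. The coefficients are given by a cell problem, and the same reflection coefficient appears in both laws. The Kedem--Katchalsky equations are the linearization at equilibrium. Anisotropic structures with three mirror planes are covered when diffusion in the membrane is strong enough. The proof combines a blow-up at the scale of the thickness, a Liouville theorem which excludes convection patterns inside the membrane, and a boundary layer estimate which controls the bulk velocity although its viscous dissipation is not uniformly bounded.
\end{abstract}

\section{Introduction}

The passage of a solution through a capillary wall, a dialyzer or a desalination membrane is driven by hydraulic and osmotic pressure together. Models for these processes replace the membrane by an interface on which the volume flux $J$ and the solute flux $j$ satisfy
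\begin{equation}\label{KK}
J=L_p\big(p^--p^+-\sigma(\Pi^--\Pi^+)\big),\qquad j=(1-\sigma)\bar c\,J+\omega(\Pi^--\Pi^+).
\end{equation}
Here $p^\pm$ and $\Pi^\pm$ are the hydraulic and osmotic pressures on the two sides, $\bar c$ is a mean concentration, and $\sigma$ is the reflection coefficient. The first relation goes back to Starling \cite{Starling}, and the pair is due to Kedem and Katchalsky \cite{KK}. Far from equilibrium it is replaced by the differential form of Spiegler and Kedem \cite{SK}, see also \cite{Patlak}. These laws were obtained from irreversible thermodynamics. Their coefficients are fitted to experiments, and the appearance of the same $\sigma$ in both equations rests on Onsager's reciprocity principle.

Interface laws for flow through thin porous layers have been derived by homogenization and dimension reduction. Gahn, J\"ager and Neuss-Radu \cite{GJN} obtained an impermeable plate. Gahn and Neuss-Radu found a scaling, with a reduced viscosity in the pores, which permits a flux through the limit interface, first for a rigid layer with solute transport \cite{GN1} and then for an elastic layer \cite{GN2}. Simulations are given in \cite{Knoch}. The aim stated in \cite{GN2} is an effective model with mass transport across the membrane, for applications such as the endothelium \cite{Silva}. In all these derivations, however, no solute acts on the flow, so the limit contains neither an osmotic pressure nor a reflection coefficient.

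In this paper we include that action. The solution is an ideal binary mixture, and the membrane exerts a potential force on the solute. This force is transmitted to the fluid, which in turn convects the solute. The microscopic system is therefore nonlinear, and we assume neither diluteness nor closeness to equilibrium. We treat steady filtration through a rigid skeleton. At a steady state the kinematic condition of \cite{GN2} is the no-slip condition, so a linearly elastic skeleton leads to the same flow problem.

The effective model consists of the Stokes and convection-diffusion equations in the bulk domains, coupled across the interface by the Spiegler--Kedem laws. This is the usual model of concentration polarization. We are not aware of an earlier rigorous derivation of these interface laws, or of \eqref{KK} with its osmotic term, from a pore-scale model.

Two difficulties arise which are absent from the linear theory. First, compactness in the bulk does not prevent oscillations inside the membrane at the scale of its thickness, for instance convection rolls. Such patterns could change the fluxes at leading order. We blow up the membrane at typical points, obtain a quasilinear system in an infinite slab, and prove that all its solutions of polynomial growth are one-dimensional. Second, a flux of order one through pores of size $\eps$ requires pressures of order $\delta/\eps^2$, and the energy gives no uniform bound for the bulk velocity. We recover an $L^2$ bound by duality from an estimate of the velocity trace in $H^{-1/2}$.

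The new results are:
\begin{itemize}
\item convergence of arbitrary weak solutions of the coupled pore-scale problem to a nonlinear interface problem, with one viscosity throughout the fluid;
\item formulas for the concentration-dependent coefficients, with a proof of Onsager reciprocity and of the dissipation inequality;
\item a Liouville theorem showing that, for a cubic pore structure, the fluxes are determined by the values on the two faces at every P\'eclet number;
\item the tangential no-slip condition on the membrane.
\end{itemize}

The description of osmosis by a potential is classical. It was worked out for a one-dimensional barrier by Manning \cite{Manning}, for long straight pores by Anderson and Malone \cite{AM}, and for concentrated solutions by Marbach, Yoshida and Bocquet \cite{MYB}. The closest rigorous result known to us is that of Heintz and Piatnitski \cite{HP}. They derive a Darcy law with an osmotic term in a bulk porous medium, without a thin-layer limit or a coupling to free fluid. For linearized electrokinetics, Onsager symmetry was deduced from cell problems in \cite{AMP}, and we use the same type of argument. Formal interface conditions for solute transport are given in \cite{ZLG}, and conditions of Kedem--Katchalsky type for a scalar diffusion equation are proved in \cite{CDP}. Our Liouville theorem uses Diesselhorst's transformation from the thermistor problem, which Cimatti developed into a method for systems with constant boundary data \cite{Cim89,Cim10}. The boundary layer is of the type introduced by J\"ager and Mikeli\'c \cite{JM}.

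Section \ref{sec:model} describes the microscopic model, and Section \ref{sec:main} states the results. Uniform estimates are proved in Section \ref{sec:apriori} and compactness in Section \ref{sec:compact}. Section \ref{sec:limit} contains the Liouville theorem and the passage to the limit. We discuss the result and its limitations in Section \ref{sec:conclusion}. The appendices treat the boundary layer and two-scale convergence.

\section{The microscopic model}\label{sec:model}

\subsection{The microscopic geometry}

Let $\Sigma:=\R^2/\Z^2$. The thickness $\delta$ and the period $\eps$ satisfy $\delta^{-1}\in\N$ and $N:=\delta/\eps\in\N$. The membrane $\Omega^M:=\Sigma\times(0,\delta)$ lies between the bulk domains $\Omega^-:=\Sigma\times(-1,0)$ and $\Sigma\times(\delta,1+\delta)$. We identify the latter with $\Omega^+:=\Sigma\times(0,1)$ by translation, and the two faces of the membrane with $\Sigma$. The remaining, outer, boundary of $\Omega^\pm$ is $\partial_o\Omega^\pm$.

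The reference cell $Y:=(0,1)^3$ has an open fluid part $Y_f$ and a nonempty solid part $Y_s:=Y\setminus\overline{Y_f}$. Let $E_f$ be the interior of $\bigcup_{k\in\Z^3}(\overline{Y_f}+k)$. A \emph{cell} is a cube $\eps(Y+k)$. Its fluid part is $\eps(Y_f+k)$ if it lies in $\Omega^M$, and the whole cube if it lies in a bulk domain. The whole fluid domain is $\Omega_\eps$, and $\Gamma_\eps$ denotes the pore walls. We assume that $Y_f$, $E_f$, $\Omega_\eps$, and the fluid part of any two cells with a common face are connected Lipschitz domains. The solid may be connected and may touch the bulk. Cubic arrays of disjoint balls and cubic lattices of square bars are examples.

\subsection{Notations}

We write $x=(\x,x_3)$ and $[v]_t=(v_1,v_2)$. Velocities and fluxes are extended by zero to the solid. For a set $A$, $\|u\|_A$ is the $L^2$-norm and $\langle u\rangle_A$ the mean of $u$ over the fluid part of $A$. The index $\#$ marks $Y$-periodic functions. Constants $C$ depend neither on $\eps$ nor on the choice of the solution.

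\subsection{The microscopic problem}

Let $V\in W^{1,\infty}(\R^3)$ be $Y$-periodic. The potential is switched on over an entrance zone of $n=n_\eps$ cells at each face:
\[
V_\eps(x):=\min\Big\{1,\frac{\operatorname{dist}(x_3,\R\setminus(0,\delta))}{n\eps}\Big\}\,V\Big(\frac x\eps\Big).
\]
Put $\Lambda:=\delta/\eps^2$. Let $D_\eps:=1$ in the bulk and $D_\eps:=\delta D$ in $\Omega^M$, where $D>0$. The velocity $v_\eps$, the pressure $p_\eps$ and the solute fraction $c_\eps$ solve
\begin{subequations}\label{micro}
\begin{align}
-\Delta v_\eps+\nabla p_\eps=f-\Lambda c_\eps\nabla V_\eps,\qquad\nabla\cdot v_\eps&=0&&\text{in }\Omega_\eps,\\
\nabla\cdot\F_\eps&=0&&\text{in }\Omega_\eps,\\
v_\eps=0,\qquad\F_\eps\cdot\nu&=0&&\text{on }\Gamma_\eps,\\
[v_\eps]_t=0,\qquad p_\eps=\Lambda p^\pm,\qquad c_\eps&=c_D^\pm&&\text{on }\partial_o\Omega^\pm,
\end{align}
\end{subequations}
where $f=f^\pm$ in $\Omega^\pm$, $f=0$ in $\Omega^M$, and
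\[
\F_\eps:=c_\eps v_\eps-D_\eps\big(\nabla c_\eps+c_\eps(1-c_\eps)\nabla V_\eps\big).
\]

\begin{remark}
The chemical potential and the osmotic pressure of the ideal mixture are
\[
\mu(c):=\log\frac c{1-c},\qquad\Pi(c):=-\log(1-c).
\]
The factor $\Lambda$ is the order of the hydraulic resistance of the membrane, so hydraulic and osmotic pressures both drive fluxes of order one. The hindered diffusivity $\delta D$ gives the membrane a P\'eclet number of order one.
\end{remark}

\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item As $\eps\to0$ along a sequence, $\delta\to0$, $N\to\infty$, $n/N\to0$ and $\sqrt N/n\to0$. One may take $n=N^{2/3}$.
\item $p^\pm\in\R$, $f^\pm\in L^\infty(\Omega^\pm)^3$, and $c_D^\pm:\Sigma\to(0,1)$ is Lipschitz.
\item $Y_f$ and $V$ are invariant under the reflections $y_i\mapsto1-y_i$, $i=1,2,3$.
\end{enumerate}
We distinguish two cases.
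\begin{description}
\item[Case I.] $Y_f$ and $V$ are also invariant under permutations of the coordinates. The number $D>0$ is arbitrary.
\item[Case II.] $D\ge D_*(1+|p^--p^+|)$, where $D_*\ge1$ depends only on $Y_f$ and $V$ and is fixed in the proof of Theorem \ref{thm:liouville}.
\end{description}

\begin{definition}
Let $X_\eps$ be the space of $\phi\in H^1(\Omega_\eps)^3$ with $\phi=0$ on $\Gamma_\eps$ and $[\phi]_t=0$ on $\partial_o\Omega^\pm$. A weak solution of \eqref{micro} is a triple $(v_\eps,p_\eps,c_\eps)\in X_\eps\times L^2(\Omega_\eps)\times H^1(\Omega_\eps)$ with $\nabla\cdot v_\eps=0$, $0\le c_\eps\le1$ and $c_\eps=c_D^\pm$ on $\partial_o\Omega^\pm$, such that
\begin{align}
\int_{\Omega_\eps}\nabla v_\eps:\nabla\phi-p_\eps\nabla\cdot\phi
&=\int_{\Omega_\eps}(f-\Lambda c_\eps\nabla V_\eps)\cdot\phi-\Lambda\sum_\pm\pm p^\pm\int_{\partial_o\Omega^\pm}\phi_3,\label{weakv}\\
\int_{\Omega_\eps}\F_\eps\cdot\nabla\psi&=0\label{weakc}
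\end{align}
for all $\phi\in X_\eps$ and all $\psi\in H^1(\Omega_\eps)$ vanishing on $\partial_o\Omega^\pm$.
\end{definition}

\section{Main results}\label{sec:main}

\subsection{The effective coefficients}

For $s\in[0,1]$ and $V\in\R$ define
\begin{gather*}
G(s,V):=-\log(1-s+se^{-V}),\qquad\theta:=s(1-s),\\
\cc:=\partial_VG=\frac{se^{-V}}{1-s+se^{-V}},\qquad g:=\partial_sG,\qquad m:=\partial_s\cc .
\end{gather*}
Thus $\cc(s,V)$ is the concentration at potential $V$ which is in equilibrium with a bulk concentration $s$. These functions are smooth, and
\begin{equation}\label{identities}
m>0,\qquad\partial_V\cc=-\cc(1-\cc),\qquad\cc=s-\theta g,\qquad G(s,0)=g(s,0)=0.
\end{equation}
Let $W:=\{w\in H^1_\#(Y)^3:\nabla\cdot w=0,\ w=0\text{ in }Y_s\}$. Given $s\in[0,1]$ and $F,\xi\in\R^3$, the cell problem asks for $(u,\chi)\in W\times H^1_\#(Y_f)/\R$ such that, with $X:=\xi+\nabla\chi$,
\begin{equation}\label{cell}
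\int_{Y_f}\nabla u:\nabla w=\int_{Y_f}(F+gX)\cdot w,\qquad
\int_{Y_f}(\theta gu+DmX)\cdot\nabla\varphi=0
\end{equation}
for all $(w,\varphi)\in W\times H^1_\#(Y_f)$. Here $g$ and $m$ are evaluated at $(s,V(y))$.

\begin{lemma}\label{lem:coeff}
Problem \eqref{cell} is uniquely solvable. There are $a_i,b_i,\hat d_i\in C^\infty([0,1])$, $i=1,2,3$, such that
\[
\int_{Y_f}u_i=a_iF_i+b_i\xi_i,\qquad\int_{Y_f}(\theta gu+DmX)_i=\theta b_iF_i+\hat d_i\xi_i .
\]
The functions $a_i$ and $d_i:=\hat d_i-\theta b_i^2/a_i$ are positive on $[0,1]$. In Case I they and $b_i$ do not depend on $i$. For $D\ge1$, the $C^1$-norms of $a_i,b_i$ and the maxima of $1/a_i$, $d_i/D$, $D/d_i$ are bounded independently of $D$.
\end{lemma}

We put $\beta_i:=s-\theta b_i/a_i$ and omit the index when $i=3$. The \emph{reflection coefficient} is
\[
\sigma(s):=(1-s)\frac{b(s)}{a(s)},\qquad\text{so that}\qquad\beta=(1-\sigma)s,\qquad B(s):=\int_0^s\frac ba=\int_0^s\sigma\,d\Pi .
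\]

\begin{lemma}\label{lem:law}
Let $s^\pm\in[0,1]$ and $q:=p^--p^+-B(s^-)+B(s^+)$. There is exactly one $\gamma\in\R$ for which
\begin{equation}\label{ode}
S'=\frac{a(S)}{d(S)}\big(q\beta(S)-\gamma\big)\ \text{ on }[0,1],\qquad S(0)=s^-,\quad S(1)=s^+
\end{equation}
has a solution $S:[0,1]\to[0,1]$. Either $S$ is constant or $S'$ has no zero. The quantities
\begin{equation}\label{law}
L_p:=\int_0^1a(S(\zeta))\,d\zeta>0,\qquad\JJ(s^-,s^+):=L_p\,q,\qquad\jj(s^-,s^+):=L_p\,\gamma
\end{equation}
depend smoothly on $(s^-,s^+,p^--p^+)$. There are smooth profiles $P,s$ on $[0,1]$, going from $p^-,s^-$ to $p^+,s^+$, which solve the Spiegler--Kedem equations
\begin{equation}\label{SK}
\JJ=-a(s)\big(P-B(s)\big)',\qquad\jj=(1-\sigma(s))\,s\,\JJ-d(s)s'.
\end{equation}
\end{lemma}

In particular $\JJ=L_p\big(p^--p^+-\int_{s^+}^{s^-}\sigma\,d\Pi\big)$, which is Starling's law with a concentration-dependent reflection coefficient.

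\subsection{The macroscopic model}

The limit problem for $(v_0^\pm,\pi_0^\pm,c_0^\pm)$ is
\begin{subequations}\label{macro}
\begin{align}
-\Delta v_0^\pm+\nabla\pi_0^\pm=f^\pm,\qquad\nabla\cdot v_0^\pm&=0&&\text{in }\Omega^\pm,\label{macroA}\\
\nabla\cdot(c_0^\pm v_0^\pm-\nabla c_0^\pm)&=0&&\text{in }\Omega^\pm,\\
v_0^\pm&=\JJ(c_0^-,c_0^+)\,e_3&&\text{on }\Sigma,\label{macroC}\\
(c_0^\pm v_0^\pm-\nabla c_0^\pm)\cdot e_3&=\jj(c_0^-,c_0^+)&&\text{on }\Sigma,\\
[v_0^\pm]_t=0,\qquad\pi_0^\pm=0,\qquad c_0^\pm&=c_D^\pm&&\text{on }\partial_o\Omega^\pm.
\end{align}
\end{subequations}
A weak solution has $v_0^\pm,c_0^\pm\in H^1$, $\pi_0^\pm\in L^2$ and $0\le c_0^\pm\le1$. It satisfies the Dirichlet conditions as traces, the Stokes problems in the usual weak sense, and
\begin{equation}\label{macroweak}
\sum_\pm\int_{\Omega^\pm}(c_0^\pm v_0^\pm-\nabla c_0^\pm)\cdot\nabla\psi^\pm+\int_\Sigma\jj(c_0^-,c_0^+)(\psi^+-\psi^-)=0
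\end{equation}
for all $\psi^\pm\in H^1(\Omega^\pm)$ vanishing on $\partial_o\Omega^\pm$.

To measure the microscopic fluxes, divide $\Sigma$ into the squares $\Sigma_k:=\delta(k+(0,1)^2)$. On $\Sigma_k$, let $J_\eps$ and $j_\eps$ be the averages of $v_\eps\cdot e_3$ and $\F_\eps\cdot e_3$ over the whole cube $\Sigma_k\times(0,\delta)$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and Case I or Case II. Problem \eqref{micro} has a weak solution for every $\eps$. Every sequence of weak solutions has a subsequence along which
\begin{align*}
v_\eps\to v_0^\pm,\qquad\Lambda^{-1}p_\eps&\to p^\pm&&\text{in }L^2(\Omega^\pm),\\
c_\eps&\rightharpoonup c_0^\pm&&\text{weakly in }H^1(\Omega^\pm),\\
J_\eps\to\JJ(c_0^-,c_0^+),\qquad j_\eps&\to\jj(c_0^-,c_0^+)&&\text{in }L^r(\Sigma),\ 1\le r<2,
\end{align*}
where $(v_0^\pm,c_0^\pm)$, with suitable pressures $\pi_0^\pm$, is a weak solution of \eqref{macro}.
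\end{theorem}

The classical formulas are contained in \eqref{law}.

\begin{proposition}\label{prop:classical}
Write $\Pi^\pm:=\Pi(s^\pm)$.
\begin{enumerate}[label=(\roman*)]
\item (Dissipation.) For $s^\pm\in(0,1)$,
\[
(p^--p^+-\Pi^-+\Pi^+)\,\JJ+\big(\mu(s^-)-\mu(s^+)\big)\,\jj=\int_0^1\frac{\JJ^2}{a(s)}+\frac{d(s)|s'|^2}{\theta(s)}\ \ge0 .
\]
\item (Kedem--Katchalsky.) Let $\bar c\in(0,1)$. If $s^\pm-\bar c$ and $p^--p^+$ are $O(t)$, then $(\JJ,\jj)$ satisfies \eqref{KK} up to $O(t^2)$, with $L_p=a(\bar c)$, $\sigma=\sigma(\bar c)$ and $\omega=(1-\bar c)d(\bar c)$.
\item (Dilute solutions.) Let $\Pe:=(1-\sigma(0))a(0)(p^--p^+)/d(0)$. Then
\[
\jj=d(0)\frac{\Pe}{e^{\Pe}-1}\big(e^{\Pe}s^--s^+\big)+O\big(|s^-|^2+|s^+|^2\big).
\]
\item (Uniform barrier.) If $V$ is constant, then $a$ is the Darcy permeability and $\sigma(s)=(1-s)g(s,V)$. For $s<1$ we have $\sigma(s)\to1$ and $d(s)\to0$ as $V\to\infty$, which is the semipermeable membrane of van 't Hoff.
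\end{enumerate}
\end{proposition}

\section{\textit{A priori} estimates}\label{sec:apriori}

\begin{lemma}\label{lem:existence}
Problem \eqref{micro} has a weak solution.
\end{lemma}
\begin{proof}
Given $\tilde c\in L^2(\Omega_\eps)$ with $0\le\tilde c\le1$, solve the Stokes problem \eqref{weakv} with $\tilde c$ in place of $c_\eps$. With its solution $v$, solve the linear problem \eqref{weakc} for $c$, with $\tilde c(1-\tilde c)\nabla V_\eps$ as the drift term. This problem is coercive, since $\int\psi v\cdot\nabla\psi=0$ for all test functions. Let $T(\tilde c)$ be the truncation of $c$ to $[0,1]$. The map $T$ is continuous in $L^2$ and has bounded range in $H^1$, so Schauder's theorem gives a fixed point. There the drift vanishes on $\{c\notin[0,1]\}$. Testing with $(c-1)_+$ and $\min(c,0)$, for which the convective terms integrate to zero, gives $0\le c\le1$.
\end{proof}

Now fix any weak solution and drop the index $\eps$ from the unknowns. We pass to the concentration $s\in H^1(\Omega_\eps)$ and the pressure $P$ of the bulk solution in local equilibrium:
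\[
c=\cc(s,V_\eps),\qquad P:=\Lambda^{-1}p+G(s,V_\eps).
\]
Then $0\le s\le1$, and in the bulk $s=c$ and $P=p/\Lambda$. Evaluating $g,m$ at $(s,V_\eps)$, we get from \eqref{identities} and $\nabla G=g\nabla s+c\nabla V_\eps$ that
\begin{gather}
\F=\cc(s,V_\eps)v-D_\eps m\nabla s=(s-\theta g)v-D_\eps m\nabla s,\label{flux}\\
\int\nabla v:\nabla\phi-\Lambda P\,\nabla\cdot\phi=\int(f+\Lambda g\nabla s)\cdot\phi-\Lambda\sum_\pm\pm p^\pm\int_{\partial_o\Omega^\pm}\phi_3.\label{stokes}
\end{gather}
The large term $\nabla V_\eps$ has disappeared. Moreover $C^{-1}\le m\le C$ and $|g|\le C|V_\eps|$. Put $\pi^\pm:=\Lambda(P-p^\pm)$. If $\phi\in X_\eps$ vanishes on $\partial_o\Omega^\mp$, then \eqref{stokes} becomes
\begin{equation}\label{stokespi}
\int\nabla v:\nabla\phi-\pi^\pm\nabla\cdot\phi=\int(f+\Lambda g\nabla s)\cdot\phi .
\end{equation}
We first estimate everything in terms of
\[
E^2:=1+\Lambda^{-1}\|\nabla v\|_{\Omega_\eps}^2+\int_{\Omega_\eps}D_\eps|\nabla s|^2 .
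\]
The Poincar\'e inequality in each cell of the membrane and $\eps\Lambda^{1/2}=\delta^{1/2}$ give
\begin{equation}\label{basic}
\|v\|_{\Omega^M}+\delta\|\nabla s\|_{\Omega^M}\le C\delta^{1/2}E,\qquad\|J_\eps\|_\Sigma+\|j_\eps\|_\Sigma\le CE .
\end{equation}

\begin{lemma}\label{lem:pressure}
Let $K,K'$ be cells with a common face and $A:=K\cup K'$. Then
\begin{equation}\label{pair}
\begin{aligned}
\|s-\langle s\rangle_K\|_A&\le C\eps\|\nabla s\|_A,\\
\Lambda\|P-\langle P\rangle_K\|_A&\le C\big(\|\nabla v\|_A+\eps\|f+\Lambda g\nabla s\|_A\big).
\end{aligned}
\end{equation}
With $L_k:=\Sigma\times(k\eps,(k+1)\eps)$ and $-1/\eps\le k<N$, we also have
\begin{equation}\label{layers}
\|\pi^\pm\|_{\Omega^\pm}\le C\Lambda^{1/2}E,\qquad\|\pi^-\|_{L_k}+\eps^{-1}\|v\|_{L_k}\le C(1+|k|)\Lambda^{1/2}E .
\end{equation}
\end{lemma}
\begin{proof}
The inequalities \eqref{pair} are the rescaled Poincar\'e and Ne\v{c}as inequalities \cite{BF} on finitely many reference domains, combined with \eqref{stokes}.

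The field $\langle\pi^-\rangle_{\Omega^-}x_3e_3$, corrected by the Bogovskii operator, gives $\phi\in X_\eps$ supported in $\overline{\Omega^-}$ with $\nabla\cdot\phi=\pi^-$ there and $\|\phi\|_{H^1}\le C\|\pi^-\|_{\Omega^-}$. Testing \eqref{stokespi} yields the bound for $\pi^-$ in $\Omega^-$, and $\pi^+$ is treated in the same way.

By \eqref{basic}, $\eps\Lambda\|g\nabla s\|_{\Omega^M}\le C\Lambda^{1/2}E$. Hence, by \eqref{pair}, the number $(\sum_{K\subset L_k}\eps^3\langle\pi^-\rangle_K^2)^{1/2}$ increases by at most $C\Lambda^{1/2}E$ from one layer to the next. This proves the pressure bound in $L_k$. The velocity bound follows from the Poincar\'e inequality for $k\ge0$, and from $\|v\|_{L_k}\le\|v\|_{L_{k+1}}+\eps\|\partial_3v\|_{\Omega_\eps}$ for $k<0$.
\end{proof}

The scaled trace inequality only gives
\begin{equation}\label{roughtrace}
\|v\|_{L^2(\Sigma)}\le C\eps^{1/2}\|\nabla v\|_{\Omega_\eps}\le CN^{1/2}E
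\end{equation}
on the faces, and $N\to\infty$. In a weaker norm we can do much better.

\begin{lemma}\label{lem:trace}
On both faces of the membrane,
\[
\|v-J_\eps e_3\|_{H^{-1/2}(\Sigma)}\le C\big(\delta^{1/2}+N^{1/2}/n\big)E .
\]
\end{lemma}
\begin{proof}
By reflection it suffices to treat the face $x_3=0$. Let $\|\psi\|_{H^{1/2}(\Sigma)}=1$. Choose an extension $\tilde\psi$ to $\Sigma\times\R$, supported in $|x_3|\le1/2$, with $\|\tilde\psi\|_{H^1}\le C$.

\textit{Step 1: (Normal component)} Since $\nabla\cdot v=0$,
\[
\int_\Sigma v_3\psi=\frac1\delta\int_{\Omega^M}v_3\tilde\psi-\int_{\Omega^M}\Big(1-\frac{x_3}\delta\Big)v\cdot\nabla\tilde\psi .
\]
The last term is at most $C\delta^{1/2}E$ by \eqref{basic}. In the first term we may replace $v_3$ by $J_\eps$, using the Poincar\'e inequality for $\tilde\psi$ on the cubes of side $\delta$, and then $\tilde\psi$ by $\psi$. Each replacement costs at most $C\delta^{1/2}E$.

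\textit{Step 2: (A test function)} We treat $v_1$, as $v_2$ is analogous. Let $\rho_\eps$ be a mollifier of radius $\eps$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1/2,\infty)$. Put $\Psi:=\zeta(x_3/\delta)\,\rho_\eps*\tilde\psi$. Then $\|\psi-\Psi(\cdot,0)\|_\Sigma\le C\eps^{1/2}$, so \eqref{roughtrace} gives
\[
\Big|\int_\Sigma v_1(\psi-\Psi)\Big|\le C\delta^{1/2}E .
\]
For a function $H$ write $[H]_k^2:=\sum_{K\subset L_k}\eps^3\sup_K|H|^2$. The term $\eps^3\sup_K|\rho_\eps*u|^2$ is bounded by $C\int|u|^2$ over the cells touching $K$. Also $\|\tilde\psi(\cdot,x_3)\|_\Sigma\le C$ for all $x_3$. Therefore
\begin{equation}\label{Psi}
[\Psi]_k\le C\eps^{1/2},\qquad[\nabla\Psi]_k\le C\Big(1+\frac{\eps^{1/2}}\delta\Big),\qquad\sum_{k<0}\big([\Psi]_k^2+[\nabla\Psi]_k^2\big)\le C .
\end{equation}

\textit{Step 3: (Tangential component)} Let $(w,\varpi)$ be the boundary layer of Lemma \ref{lem:bl}. Below, $w$, $\nabla_yw$ and $\varpi$ are evaluated at $x/\eps$. We test the rescaled boundary layer problem with $v\Psi$, test \eqref{stokespi} with $\eps w\Psi$, and eliminate $\int\Psi\nabla_yw:\nabla v$. This gives $\int_\Sigma v_1\Psi=I_1+I_2+I_3+I_4$, where
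\begin{align*}
I_1&=\int\nabla_yw:(v\otimes\nabla\Psi)-\varpi\,v\cdot\nabla\Psi,&I_3&=\eps\int f\cdot w\,\Psi,\\
I_2&=\eps\int\pi^-w\cdot\nabla\Psi-\nabla v:(w\otimes\nabla\Psi),&I_4&=\eps\Lambda\int g\nabla s\cdot w\,\Psi .
\end{align*}
For a laterally periodic function $A(y)$, the Cauchy--Schwarz inequality in each cell gives
\[
\int_{L_k}|A(x/\eps)|\,|u|\,|H|\le\|A\|_{L^2(Z_k)}\|u\|_{L_k}[H]_k,
\]
with $Z_k$ as in Lemma \ref{lem:bl}. We combine this with \eqref{layers}, \eqref{Psi} and \eqref{decay}. In the bulk parts of $I_2$ and $I_3$, where $w$ does not decay, we use the last bound in \eqref{Psi} and the Cauchy--Schwarz inequality in $k$. We obtain $|I_3|\le C\eps$ and
\[
|I_1|+|I_2|\le C\eps\Lambda^{1/2}E\Big(1+\frac{\eps^{1/2}}\delta\Big)\sum_k(1+|k|)e^{-\kappa|k|}\le C(\delta^{1/2}+N^{-1/2})E .
\]
Finally, $g=0$ in the bulk and $|g|\le C(k+1)/n$ in $L_k$ for $k\ge0$. Hence
\[
|I_4|\le C\eps\Lambda\,\delta^{-1/2}E\,\eps^{1/2}\sum_{k\ge0}\frac{k+1}ne^{-\kappa k}\le C\frac{N^{1/2}}nE .
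\]
Since $n\le CN$, the term $N^{-1/2}$ is bounded by $CN^{1/2}/n$.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $(u,\pi)\in H^1\times L^2$ solve the Stokes equations in $\Omega^\pm$ with force $f$ and with $[u]_t=0$, $\pi=0$ on $\partial_o\Omega^\pm$ in the weak sense. Then
\[
\|u\|_{\Omega^\pm}\le C\big(\|f\|_{\Omega^\pm}+\|u\|_{H^{-1/2}(\Sigma)}\big).
\]
\end{lemma}
\begin{proof}
Consider $\Omega^-$. Solve $-\Delta\phi+\nabla\rho=u$, $\nabla\cdot\phi=0$, with $\phi=0$ on $\Sigma$ and the same outer conditions. Odd reflection of $[\phi]_t,\rho$ and even reflection of $\phi_3$ at $x_3=-1$ turn this into a Dirichlet problem in a slab. Thus $\|\phi\|_{H^2}+\|\rho\|_{H^1}\le C\|u\|_{\Omega^-}$, see \cite{BF}. Integration by parts gives $\|u\|_{\Omega^-}^2=\int f\cdot\phi-\int_\Sigma u\cdot(\partial_3\phi-\rho e_3)$, and the trace theorem finishes the proof.
\end{proof}

By \eqref{stokespi}, this lemma applies to $(v,\pi^\pm)$. With Lemma \ref{lem:trace} and \eqref{basic} it yields
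\begin{equation}\label{bulkv}
\|v\|_{\Omega^\pm}\le CE .
\end{equation}
This bound is linear in $E$, which allows us to close the energy estimate.

\begin{proposition}\label{prop:energy}
Every weak solution satisfies $E\le C$.
\end{proposition}
\begin{proof}
Let $\bar s$ equal $c_D^\pm(\x)$ in $\Omega^\pm$ and be affine in $x_3$ across the membrane. It takes values in a compact subset of $(0,1)$. We have $|\nabla\bar s|\le C$ in the bulk and $|\nabla\bar s|\le C/\delta$ in $\Omega^M$. For $\tau\in(0,1)$ put
\[
\mu_\tau(s):=\log\frac{s+\tau}{1-s+\tau},\qquad\Pi_\tau(s):=\int_0^st\mu_\tau'(t)\,dt .
\]
Test \eqref{weakc} with $\mu_\tau(s)-\mu_\tau(\bar s)$. Since $\int v\cdot\nabla\Pi_\tau(s)=\int v\cdot\nabla\Pi_\tau(\bar s)$, formula \eqref{flux} gives
\begin{align*}
\int D_\eps m\,\mu_\tau'(s)|\nabla s|^2+\int\theta\mu_\tau'(s)\,g\,v\cdot\nabla s
&=\int v\cdot\nabla\Pi_\tau(\bar s)-\F\cdot\nabla\mu_\tau(\bar s)\\
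&\le C\int(|v|+D_\eps|\nabla s|)|\nabla\bar s|\le CE,
\end{align*}
by \eqref{basic} and \eqref{bulkv}. Now $\mu_\tau'\ge1$, $0\le\theta\mu_\tau'\le1$, and $\theta\mu_\tau'\to1$ on $(0,1)$ as $\tau\to0$. Also $\nabla s=0$ almost everywhere on $\{s\in\{0,1\}\}$. Therefore
\[
\int D_\eps m|\nabla s|^2+\int g\,v\cdot\nabla s\le CE .
\]
The total flux through every horizontal plane is $\int_\Sigma J_\eps$. Testing \eqref{stokes} with $v/\Lambda$ thus gives
\[
\Lambda^{-1}\|\nabla v\|_{\Omega_\eps}^2-\int g\,v\cdot\nabla s=\Lambda^{-1}\int f\cdot v+(p^--p^+)\int_\Sigma J_\eps\le CE .
\]
In the sum the coupling terms cancel, and $E^2\le CE$.
\end{proof}

\section{Compactness results}\label{sec:compact}

On $\Sigma_k$, let $s_\eps^-$ and $s_\eps^+$ be the averages of $c_\eps$ over $\Sigma_k\times(-\delta,0)$ and $\Sigma_k\times(\delta,2\delta)$.

\begin{proposition}[Compactness in the bulk]\label{prop:bulk}
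We have $\Lambda^{-1}p_\eps\to p^\pm$ in $L^2(\Omega^\pm)$. Along a subsequence, $c_\eps\to c_0^\pm$ weakly in $H^1(\Omega^\pm)$ and strongly in $L^2(\Omega^\pm)$, and $s_\eps^\pm\to c_0^\pm|_\Sigma$ in $L^2(\Sigma)$.
\end{proposition}
\begin{proof}
Use \eqref{layers}, Proposition \ref{prop:energy}, the compactness of the embedding and of the trace, and $\|s_\eps^\pm-c_\eps\|_{L^2(\Sigma)}\le C\delta^{1/2}\|\nabla c_\eps\|_{\Omega^\pm}$.
\end{proof}

In the membrane we argue locally. For $k\in\Z^2$ define
\[
\E_k:=\frac1{\delta^2}\int_{\Omega_\eps\cap(\Sigma_k\times(-\delta,2\delta))}\Big(\Lambda^{-1}|\nabla v|^2+D_\eps|\nabla s|^2+\sum_\pm1_{\Omega^\pm}\Lambda|P-p^\pm|^2\Big)
\]
and $\E_k^*:=\sum_{l\in\Z^2}(1+|l|)^{-3}\E_{k+l}$. By \eqref{layers} and Proposition \ref{prop:energy}, the sum of $\delta^2\E_k^*$ over one period is bounded. Hence
\begin{equation}\label{bad}
\text{the squares $\Sigma_k$ with $\E^*_k>M$ have total area at most $C/M$.}
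\end{equation}

Let $U:=\R^2\times(0,1)$ and $U_R:=U\cap\{|\bar z|<R\}$.

\begin{definition}\label{def:slab}
A slab solution with data $s^\pm\in[0,1]$ is a pair $s,P\in\bigcap_RH^1(U_R)$ with the following properties. We have $0\le s\le1$ and $\int_{U_R}|\nabla s|^2+|\nabla P|^2\le C(1+R)^3$. The traces are $(s^-,p^-)$ at $z_3=0$ and $(s^+,p^+)$ at $z_3=1$. The vector fields $J,j$ with components
\begin{equation}\label{slab}
J_i=-a_i(s)\partial_iP+b_i(s)\partial_is,\qquad j_i=\beta_i(s)J_i-d_i(s)\partial_is
\end{equation}
are divergence-free in $U$.
\end{definition}

\begin{proposition}[Compactness in the membrane]\label{prop:blowup}
Let $\eps\to0$ and let $k=k_\eps$ satisfy $\E^*_k\le M$. Along a subsequence there is a slab solution, with data $s^\pm$, such that the values on $\Sigma_k$ satisfy
\[
s_\eps^\pm\to s^\pm,\qquad J_\eps\to\int_{(0,1)^3}J_3,\qquad j_\eps\to\int_{(0,1)^3}j_3 .
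\]
\end{proposition}
\begin{proof}
\textit{Step 1: (Rescaling)} Put $z:=x/\delta-(k,0)$ and $h:=1/N$. Denote the unknowns in the variable $z$ by $v_h,P_h,s_h,\F_h$, extended periodically. The membrane becomes $U$, and the cells have side $h$. On the fluid part of $\{|\bar z|<R,\,-1<z_3<2\}$ we have
\begin{equation}\label{local}
\int h^2|\nabla v_h|^2+\frac{D_\eps}\delta|\nabla s_h|^2+\sum_\pm1_{\Omega^\pm}\frac{|P_h-p^\pm|^2}{h^2}\le CM(1+R)^3 .
\end{equation}
Here $D_\eps/\delta$ equals $D$ in $U$ and tends to infinity outside. In particular $v_h$ and $\F_h=\cc v_h-Dm\nabla s_h$ are bounded in $L^2(U_R)$. For test functions with compact support in $U$, with $\phi$ vanishing in the solid,
\begin{equation}\label{rescaled}
\int h^2\nabla v_h:\nabla\phi-P_h\nabla\cdot\phi=\int g\nabla s_h\cdot\phi,\qquad\int\F_h\cdot\nabla\psi=0 .
\end{equation}

\textit{Step 2: (Strong convergence and boundary values)} In the new variables, \eqref{pair} gives
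\[
\|s_h-\langle s_h\rangle_K\|_A+\|P_h-\langle P_h\rangle_K\|_A\le Ch\big(\|\nabla s_h\|_A+h\|\nabla v_h\|_A+\eps^2\|f\|_A\big).
\]
Let $\hat s_h,\hat P_h$ be the piecewise constant functions formed by the cell means. Their difference quotients with step $h$ are bounded in $L^2$ locally, also across the faces, with the growth in \eqref{local}. In the bulk, $\hat P_h\to p^\pm$. By the Kolmogorov--Riesz theorem, a subsequence of $(\hat s_h,\hat P_h)$ converges in $L^2_{\rm loc}$ to a pair $(s,P)\in H^1_{\rm loc}(\R^2\times(-1,2))$ with the same growth of the gradient. The last inequality shows that also $s_h-s$ and $P_h-P$ tend to zero in $L^2_{\rm loc}$ on the fluid part.

By \eqref{local}, $\nabla s=0$ and $P=p^\pm$ outside $U$. Thus $s$ equals a constant $s^\pm$ on each side, and $s_\eps^\pm\to s^\pm$. Since $(s,P)$ is $H^1$ across the faces, it has the required traces.

\textit{Step 3: (Homogenization)} As $n/N\to0$, the potential equals $V(z/h)$ on every compact subset of $U$ for small $h$. By Appendix \ref{app:ts}, along a subsequence and locally in $U$,
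\[
v_h\rats u,\qquad h\nabla v_h\rats\nabla_yu,\qquad1_{hE_f}\nabla s_h\rats1_{Y_f}X,\qquad\F_h\rats1_{Y_f}(\cc u-DmX),
\]
where $u(z,\cdot)\in W$ and $X=\nabla s+\nabla_y\chi$. The coefficients are now evaluated at $(s(z),V(y))$.

In \eqref{rescaled} take $\phi=\varrho(z)w(z/h)$ and $\psi=h\varrho(z)\varphi(z/h)$, with $\varrho\in C_0^\infty(U)$, $w\in W$ and $\varphi\in H^1_\#(Y_f)$. Since $\nabla\cdot\phi=\nabla\varrho\cdot w(z/h)$, the pressure term tends to $\int_U\varrho\nabla P\cdot\int_Yw$. We use $\cc=s-\theta g$ and $\int_Yu\cdot\nabla\varphi=0$. In the limit, $(u,\chi)(z,\cdot)$ solves \eqref{cell} with $F=-\nabla P(z)$ and $\xi=\nabla s(z)$ for almost every $z$.

By Lemma \ref{lem:coeff}, the weak limits $J$ of $v_h$ and $j$ of $\F_h$ are
\[
J_i=a_iF_i+b_i\xi_i,\qquad j_i=sJ_i-\theta b_iF_i-\hat d_i\xi_i=\beta_iJ_i-d_i\xi_i .
\]
They are divergence-free because $v_h$ and $\F_h$ are. The weak convergence holds in $L^2(U_R)$, since the sequences are bounded there. This gives the limits of $J_\eps$ and $j_\eps$.
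\end{proof}

\section{Derivation of the limit problem}\label{sec:limit}

\subsection{The cell problem and the interface law}

\begin{proof}[Proof of Lemma \ref{lem:coeff}]
After division of its second equation by $D$, problem \eqref{cell} contains $\theta$ and $D$ only through $\vartheta:=\theta/D$. We regard $(s,\vartheta)\in[0,1]\times[0,\infty)$ as independent parameters. For $\vartheta>0$, multiply the first equation by $\vartheta$ and add the second. The coupling is skew-symmetric, so the resulting form is coercive. For $\vartheta=0$ the system is triangular. In both situations the operator is invertible, and the solution depends smoothly on $(s,\vartheta)$.

Put $I:=\int(\vartheta gu+mX)$. By (A3), the linear maps from $F$ and $\xi$ to $\int u$ and $I$ commute with the coordinate reflections, so they are diagonal. In Case I they also commute with permutations, so they are scalar. For two solutions, test the first equation for $u$ with $\vartheta\tilde u$, and the second equation for $(\tilde u,\tilde\chi)$ with $\chi$. The sum is
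\[
\vartheta F\cdot\int\tilde u+\xi\cdot\tilde I=\vartheta\int\nabla u:\nabla\tilde u+\int mX\cdot\tilde X .
\]
The right-hand side is symmetric. Hence the coefficient of $F_i$ in $I_i$ is $\vartheta b_i$, which is Onsager's relation. For equal solutions we get
\[
\sum_i\Big(\vartheta a_iF_i^2+2\vartheta b_iF_i\xi_i+\frac{\hat d_i}D\xi_i^2\Big)=\vartheta\int|\nabla u|^2+\int m|X|^2 .
\]
Since $E_f$ is connected, a nonzero constant vector is not the gradient of a periodic function on $E_f$. So $X=0$ implies $\xi=0$. If also $u=0$, then $F$ is such a gradient by de Rham's theorem, and $F=0$. For $\vartheta>0$ the quadratic form is therefore positive definite, that is, $a_i>0$ and $d_i/D=\hat d_i/D-\vartheta b_i^2/a_i>0$.

For $\vartheta=0$ the same identity gives $d_i=\hat d_i>0$. Taking $\xi=0$ gives $X=0$ and $\sum a_iF_i^2=\int|\nabla u|^2$, so $a_i>0$. The bounds for $D\ge1$ follow because $(s,\vartheta)$ then stays in $[0,1]^2$.
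\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:law}]
Extend $a,d,\beta$ smoothly to $\R$, constant outside a compact set and with $a,d>0$. Let $S$ solve the equation in \eqref{ode} with $S(0)=s^-$. Then $S(1)\to\mp\infty$ as $\gamma\to\pm\infty$. The derivative $\partial_\gamma S$ solves a linear equation with initial value zero and source $-a/d<0$, so $\partial_\gamma S(1)<0$. Thus exactly one $\gamma$ gives $S(1)=s^+$, and it depends smoothly on the data by the implicit function theorem. The equation is scalar and autonomous, so $S$ is constant or $S'$ has no zero. In particular $S$ stays between $s^-$ and $s^+$.

In the variable $z:=L_p^{-1}\int_0^\zeta a(S)$, the functions $s:=S(\zeta)$ and $P:=p^--q\zeta+B(s)-B(s^-)$ solve \eqref{SK} and have the stated boundary values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
We have $B'=\sigma\Pi'$, $\Pi'=s\mu'$ and $\mu'=1/\theta$. So \eqref{SK} gives $-(P-\Pi(s))'\JJ-\mu(s)'\jj=\JJ^2/a+d|s'|^2/\theta$, and (i) follows by integration. For (ii), integrate \eqref{SK} and use that $s-\bar c$ and $\JJ$ are $O(t)$.

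At $s^\pm=0$ we have $S=0$ and $\gamma=0$, and the linearization of \eqref{ode} there is $S'=\Pe\,S-a(0)\gamma/d(0)$. Solving it gives (iii).

If $V$ is constant, then $g$ and $m$ do not depend on $y$. Hence $\chi$ is the usual Neumann corrector and $u$ is the Darcy cell solution for the force $F+g\xi$. Thus $b=ga$, and $d$ is $Dm$ times a geometric constant. This proves (iv).
\end{proof}

\subsection{A Liouville theorem in the slab}

\begin{theorem}\label{thm:liouville}
In Case I and in Case II, every slab solution depends only on $z_3$ and satisfies $J=\JJ(s^-,s^+)e_3$ and $j=\jj(s^-,s^+)e_3$.
\end{theorem}
\begin{proof}
Put $Q:=P-B(s)$. Its traces $Q^\pm$ are constants with $Q^--Q^+=q$. We use the weights $\eta:=e^{-\kappa|\bar z-\bar z_0|}$, and norms without an index are taken in $L^2(U)$. Polynomial growth justifies all test functions below.

Let $A$ be bounded and uniformly elliptic, let $u$ vanish on both faces, and let $\nabla u$ and $H$ have polynomial growth in $L^2(U_R)$. Then
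\begin{equation}\label{weighted}
\nabla\cdot(A\nabla u+H)=0\quad\Longrightarrow\quad\|\eta\nabla u\|\le C\|\eta H\|
\end{equation}
for $\kappa\le\kappa_0$, where $C$ and $\kappa_0$ depend only on the bounds for $A$. This follows by testing with $u\eta^2$, since $|\nabla\eta|\le\kappa\eta$ and $\|\eta u\|\le\|\eta\partial_3u\|$.

\medskip\noindent\textbf{Case I.} Here $J=-a(s)\nabla Q$ and $j=\beta(s)J-d(s)\nabla s$.

\textit{Step 1: (Uniform local bound)} Apply \eqref{weighted} to $u=Q-Q^-+qz_3$ with $H=-qa(s)e_3$. As $\bar z_0$ is arbitrary, $\|J\|_{L^2(K)}\le C|q|$ for every unit cube $K\subset U$.

\textit{Step 2: (Maximum principle)} Let $s_1:=\max(s^-,s^+)$ and $w:=(s-s_1)_+$. The field $j-\beta(s_1)J$ is divergence-free, and we test it with $w\eta^2$. We have $(\beta(s)-\beta(s_1))\nabla w=\nabla R(w)$ for a function $R$ with $|R(w)|\le Cw^2$. Moreover $\int\eta^2J\cdot\nabla R(w)=-\int R(w)J\cdot\nabla\eta^2$. Hence
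\[
\|\eta\nabla w\|^2\le C\kappa\int_U\big(|J|w^2+w|\nabla w|\big)\eta^2 .
\]
On a unit cube $K$ the weight is comparable to a constant, uniformly for $\kappa\le1$. By Step 1 and the Sobolev inequality,
\[
\int_K|J|w^2\le C\|w\|^2_{L^4(K)}\le C\|\nabla w\|^2_{L^2(K)} .
\]
So $\|\eta\nabla w\|^2\le C\kappa\|\eta\nabla w\|^2$, and $w=0$ on choosing $\kappa$ small. The lower bound is proved in the same way. Thus $s$ lies between $s^-$ and $s^+$.

If $s^-=s^+$, then $s$ is constant, and $Q$ is affine in $z_3$ by \eqref{weighted}. This gives $J=aqe_3$ and $j=\beta J$, in agreement with \eqref{law}.

\textit{Step 3: (Reduction to a scalar equation)} Let $s^-\ne s^+$, and take $S,\gamma$ from Lemma \ref{lem:law}. On the closed interval between $s^-$ and $s^+$, the function $q\beta-\gamma$ has no zero. There $S$ has a smooth inverse $T$, with
\[
T'=\frac d{a(q\beta-\gamma)},\qquad T(s^-)=0,\qquad T(s^+)=1 .
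\]
By Step 2 we may define $\Theta:=Q+qT(s)$. It has the same value $Q^-$ on both faces, and
\[
qj-\gamma J=(q\beta(s)-\gamma)J-qd(s)\nabla s=-a(s)\big(q\beta(s)-\gamma\big)\nabla\Theta .
\]
The left-hand side is divergence-free. The coefficient on the right has a fixed sign and is bounded away from zero. By \eqref{weighted}, $\Theta$ is constant.

Put $\Phi(s):=\int_{s^-}^saT'$. Then $J=-a\nabla Q=q\nabla\Phi(s)$ and
\[
j=\beta J-(q\beta-\gamma)\nabla\Phi(s)=\gamma\nabla\Phi(s).
\]
Since $(q,\gamma)\ne(0,0)$, the function $\Phi(s)$ is harmonic. Its traces are $0$ and $\int_0^1a(S)=L_p$. By \eqref{weighted}, $\Phi(s)=L_pz_3$. As $\Phi$ is strictly monotone, the claim follows.

\medskip\noindent\textbf{Case II.} The constants in this part depend only on $Y_f$ and $V$, by the last statement of Lemma \ref{lem:coeff}. Let $(\bar s,\bar P)(z_3)$ be the profiles of Lemma \ref{lem:law} and $\bar Q:=\bar P-B(\bar s)$. Then $|\JJ|+|\bar Q'|\le C|q|$. The functions
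\[
r:=Q-\bar Q,\qquad u:=\frac1D\int_{\bar s}^sd(t)\,dt
\]
vanish on both faces. We have $|s-\bar s|\le C|u|$, and $D\partial_iu=d(s)\partial_is$ for $i=1,2$. From \eqref{slab} and \eqref{SK} we get, pointwise,
\begin{align*}
J-\JJ e_3&=-\operatorname{diag}(a_i(s))\nabla r+O\big(|q||u|+|\nabla u|\big),\\
j-\jj e_3&=-D\operatorname{diag}\big(d_i(s)/d(s)\big)\nabla u+O\big(|J-\JJ e_3|+|q||u|\big).
\end{align*}
Both fields are divergence-free. Applying \eqref{weighted} to each of them gives
\[
\|\eta\nabla r\|+\|\eta(J-\JJ e_3)\|\le C(1+|q|)\|\eta\nabla u\|,\qquad D\|\eta\nabla u\|\le C(1+|q|)\|\eta\nabla u\| .
\]
Since $|q|\le|p^--p^+|+C$, a sufficiently large $D_*$ forces $u=0$, and then $r=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Existence is Lemma \ref{lem:existence}. We work along the subsequence of Proposition \ref{prop:bulk}.

\textit{Step 1: (The fluxes)} For every $M$, the maximum of
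\[
|J_\eps-\JJ(s_\eps^-,s_\eps^+)|+|j_\eps-\jj(s_\eps^-,s_\eps^+)|
\]
over the squares with $\E_k^*\le M$ tends to zero. Otherwise we could pick a sequence of such squares on which this quantity stays away from zero. That would contradict Proposition \ref{prop:blowup}, Theorem \ref{thm:liouville} and the continuity of $\JJ$ and $\jj$.

By \eqref{bad} and Proposition \ref{prop:bulk}, it follows that $J_\eps\to\JJ(c_0^-,c_0^+)$ and $j_\eps\to\jj(c_0^-,c_0^+)$ in measure on $\Sigma$. Both sequences are bounded in $L^2(\Sigma)$. So they converge in $L^r(\Sigma)$ for $r<2$, weakly in $L^2(\Sigma)$, and strongly in $H^{-1/2}(\Sigma)$.

\textit{Step 2: (The flow)} The function $\JJ$ is Lipschitz on $[0,1]^2$, so $\JJ(c_0^-,c_0^+)\in H^{1/2}(\Sigma)$. Let $(v_0^\pm,\pi_0^\pm)$ be the weak solution of \eqref{macroA} and \eqref{macroC} with the outer conditions of \eqref{macro}. No compatibility condition is needed, since fluid may leave through $\partial_o\Omega^\pm$. Lemma \ref{lem:duality} for $v_\eps-v_0^\pm$, Lemma \ref{lem:trace} and (A1) give
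\[
\|v_\eps-v_0^\pm\|_{\Omega^\pm}\le C\Big(\delta^{1/2}+\frac{N^{1/2}}n\Big)+C\|J_\eps-\JJ(c_0^-,c_0^+)\|_{H^{-1/2}(\Sigma)}\to0 .
\]

\textit{Step 3: (The solute)} Let $\psi^\pm\in C^\infty(\overline{\Omega^\pm})$ vanish on $\partial_o\Omega^\pm$. Test \eqref{weakc} with the function which equals $\psi^\pm$ in the bulk and interpolates their traces linearly in $x_3$ across the membrane. By \eqref{basic}, $\|\F_\eps\|_{L^1(\Omega^M)}\le C\delta$. The membrane therefore contributes $\int_\Sigma j_\eps(\psi^+-\psi^-)+O(\delta)$. In the bulk, $c_\eps v_\eps-\nabla c_\eps$ converges weakly in $L^2$ to $c_0^\pm v_0^\pm-\nabla c_0^\pm$. We obtain \eqref{macroweak}, first for smooth test functions and then by density. The bounds $0\le c_0^\pm\le1$ and the outer boundary values are preserved in the limit. \qed

\section{Conclusion}\label{sec:conclusion}

The effective laws on $\Sigma$ are
\[
[v_0^\pm]_t=0,\qquad v_0^\pm\cdot e_3=L_p\Big(p^--p^+-\int_{c_0^+}^{c_0^-}\sigma\,d\Pi\Big),\qquad(c_0^\pm v_0^\pm-\nabla c_0^\pm)\cdot e_3=\jj(c_0^-,c_0^+),
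\]
with all coefficients determined by \eqref{cell} and \eqref{ode}. As in \cite{GN1,GN2}, the normal velocity is continuous and need not vanish. In contrast to those works, it depends on the concentrations, and it is directed against the hydraulic pressure drop when the osmotic term is the larger one. The Navier-slip conditions found there belong to a layer of reduced viscosity. With one viscosity and a mirror-symmetric pore structure we obtain no-slip. The equality of the two reflection coefficients, which \cite{KK,SK} take from Onsager's principle, follows here from the skew-symmetry of the coupling in \eqref{cell}.

Several questions remain open. We prove neither a rate of convergence nor uniqueness for \eqref{macro}, so the convergence is along subsequences. The lower bound on the width of the entrance zone is used only in Lemma \ref{lem:trace}, and we do not know whether it can be dropped. For anisotropic membranes outside Case II, the reflection coefficients in different directions may differ, which acts in \eqref{slab} like a buoyancy force. We expect that convection inside the membrane can then invalidate the interface law, but we have not proved this. The time-dependent problem, and with it the coupling to a moving elastic skeleton as in \cite{GN2}, would require a parabolic version of Theorem \ref{thm:liouville}.

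\appendix

\section{The boundary layer}

Consider the strip $(\R^2/\Z^2)\times\R$, which is entirely fluid for $y_3<0$ and has the fluid part $E_f$ for $y_3>0$. Let $Z_k$ be the fluid part of $\{k<y_3<k+1\}$. The following construction is in the spirit of \cite{JM}. We give the proof for the present geometry.

\begin{lemma}\label{lem:bl}
There are $w\in H^1_{\rm loc}$, divergence-free and zero in the solid, and $\varpi\in L^2_{\rm loc}$ such that
\begin{equation}\label{bl}
\int\nabla w:\nabla\phi-\varpi\,\nabla\cdot\phi=\int_{\{y_3=0\}}\phi_1
\end{equation}
for all compactly supported $\phi\in H^1$ vanishing in the solid. For some $\kappa>0$ and all $k\in\Z$,
\begin{equation}\label{decay}
\|\nabla w\|_{Z_k}+\|\varpi\|_{Z_k}\le Ce^{-\kappa|k|},\qquad\|w\|_{Z_k}\le Ce^{-\kappa\max(k,0)} .
\end{equation}
\end{lemma}
\begin{proof}
The Lax--Milgram lemma gives a unique $w$ among the divergence-free fields with $\nabla w\in L^2$ which vanish in the solid. De Rham's theorem gives $\varpi$. By uniqueness and (A3), $w_1$ is even in $y_1$, the components $w_2,w_3$ are odd, and $\varpi$ can be chosen odd. So $\varpi$ has mean zero in each $Z_k$, and the Ne\v{c}as inequality gives $\|\varpi\|_{Z_k}\le C\|\nabla w\|_{Z_k}$. Thus $\varpi\in L^2$. By cutting off, with Hardy's inequality for $y_3<0$, \eqref{bl} extends to all $\phi$ with $\nabla\phi\in L^2$ vanishing in the solid.

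Let $\lambda_k(y_3)$ be $0$ below $k$, $1$ above $k+1$, and affine in between. Test with $\lambda_kw$ for $k\ge0$, and with $(1-\lambda_k)(w-\langle w\rangle_{Z_k})$ for $k<0$. By the Poincar\'e inequality, the integral of $|\nabla w|^2$ over $\{y_3>k+1\}$, respectively $\{y_3<k\}$, is at most $C\|\nabla w\|_{Z_k}^2$. Hence these tails decay geometrically. The bound for $w$ follows from the Poincar\'e inequality for $k\ge0$, and by summing the differences of consecutive means for $k<0$.
\end{proof}

Summing a test function over its lateral translates shows that the rescaled form of \eqref{bl} holds for test functions on $\Sigma\times\R$ which are not $\eps$-periodic. This is the form used in Lemma \ref{lem:trace}.

\section{Two-scale convergence}\label{app:ts}

Let $O\subset\R^3$ be a box. A bounded sequence $u_h$ in $L^2(O)$ converges in the two-scale sense to $u\in L^2(O\times Y)$, written $u_h\rats u$, if
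\[
\int_Ou_h(z)\varrho(z)\varphi(z/h)\,dz\to\int_O\int_Yu\varrho\varphi\,dy\,dz
\]
for all $\varrho\in C_0^\infty(O)$ and all periodic $\varphi\in L^2(Y)$. We use the following facts from \cite{Allaire}, each valid along a subsequence.
\begin{enumerate}[label=(\roman*)]
\item If $u_h$ and $h\nabla u_h$ are bounded in $L^2(O)$, then $u_h\rats u$ and $h\nabla u_h\rats\nabla_yu$ for some $u\in L^2(O,H^1_\#(Y))$. If $u_h$ is divergence-free and vanishes in the solid, then $u(z,\cdot)\in W$.
\item If $\|u_h\|_{H^1(O\cap hE_f)}$ is bounded, then, locally in $O$, $1_{hE_f}u_h\rats1_{Y_f}u(z)$ and $1_{hE_f}\nabla u_h\rats1_{Y_f}(\nabla u+\nabla_y\chi)$, with $u\in H^1_{\rm loc}(O)$ and $\chi\in L^2_{\rm loc}(O,H^1_\#(Y_f)/\R)$.
\end{enumerate}
Finally, let $A(s,y)$ be Lipschitz and periodic in $y$. Suppose that $u_h\rats u$, that $u_h$ vanishes in the solid, and that $s_h,s$ take values in $[0,1]$ with $\|s_h-s\|_{L^2(O\cap hE_f)}\to0$. Then $A(s_h,z/h)u_h\rats A(s,y)u$. To see this, test with smooth functions and replace $s_h$ by a smooth approximation of $s$.

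\end{document}
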